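\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{The first conformal eigenvalue of long Klein bottles and the Neumann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KB}{\mathbb{K}}
\newcommand{\eK}{\mathbf{K}}
\newcommand{\eE}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\maketitle

\begin{abstract}
We compute the maximum of the first normalised Laplace eigenvalue in every conformal class of sufficiently large modulus on the Klein bottle. The maximal metric is unique up to scaling and isometry, and is given by a periodic orbit of the Neumann system on $S^2$. Among metrics with a rotational symmetry of order at least three, we solve the problem for all moduli greater than that of Lawson's bipolar surface.
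\end{abstract}

\section{Setup and results}

The \emph{first conformal eigenvalue} of a closed surface with a conformal structure is the supremum of $\bar\lambda=\lambda_1\cdot\mathrm{Area}$ over the metrics of the conformal class, where $\lambda_1$ is the least positive eigenvalue of the Laplacian. Every Klein bottle is conformal to one of the flat surfaces
$$
\KB_b=\R^2\big/\bigl\langle (x,y)\mapsto (x+\pi,-y),\ (x,y)\mapsto (x,y+b)\bigr\rangle,\qquad b>0 .
$$
We write conformal metrics as $\rho\,(\mathrm{d}x^2+\mathrm{d}y^2)$ and denote the first conformal eigenvalue of $\KB_b$ by $\Lambda(b)$. The isometries $x\mapsto x+t$, $t\in\R/2\pi\Z$, will be called \emph{rotations}.

To describe the answer, consider the \emph{Neumann system} for a point $\varphi(y)=(\varphi_0,\varphi_1,\varphi_2)$ of the unit sphere,
\begin{equation}\label{eq:N}
\varphi_k''=(k^2-\rho)\varphi_k,\qquad \rho=|\varphi'|^2+\varphi_1^2+4\varphi_2^2,
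\end{equation}
with the initial data
\begin{equation}\label{eq:init}
\varphi(0)=\tfrac12\bigl(\sqrt{\alpha},\,0,\,\sqrt{4-\alpha}\bigr),\qquad
\varphi'(0)=\bigl(0,\,\sqrt{\beta-1},\,0\bigr).
\end{equation}
Put $P(z)=z(z-1)(z-4)$, $R(z)=(z-\alpha)(z-\beta)$ and $w=\sqrt{PR}$. For $1<\alpha<\beta<4$, let
\begin{equation}\label{eq:I}
I_j(\alpha,\beta)=\int_\alpha^\beta\frac{z^j\dd z}{w}-2\int_0^1\frac{z^j\dd z}{w}.
\end{equation}
By $\eK(k)$, $\eE(k)$ we denote the complete elliptic integrals of modulus $k$, and we set $b_*=2\eK(\frac12)\approx 3.37$.

\begin{theorem}\label{thm:1}
For every $b>b_*$, the equations $I_0=0$, $I_1=b$ have exactly one solution with $1<\alpha<\beta<4$. Let $\rho_b(y)$ be the corresponding function $\rho$ in \eqref{eq:N}, \eqref{eq:init}, and let
$$
M(b)=\pi\bigl((5+\alpha+\beta)\,b-2I_2(\alpha,\beta)\bigr).
$$
Then the following holds.
\begin{itemize}
\item The function $\rho_b$ defines a real-analytic metric on $\KB_b$ of area $M(b)$. Its first eigenvalue equals $1$ and has multiplicity five.

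\item $M$ is strictly decreasing, and $M(b)=12\pi+48\pi e^{-b}(1+o(1))$ as $b\to\infty$.

\item If a conformal metric on $\KB_b$ is invariant under a rotation of finite order at least three, then $\bar\lambda\le M(b)$. Equality holds if and only if $\rho$ is a constant multiple of $\rho_b(y)$ or of $\rho_b(\frac b2-y)$.

\item There is $b_0$ such that, for $b\ge b_0$, the previous statement holds for all conformal metrics on $\KB_b$. In particular, $\Lambda(b)=M(b)$ for $b\ge b_0$.
\end{itemize}
\end{theorem}

The problem of computing conformal eigenvalues goes back to Hersch \cite{H} and Li and Yau \cite{LY}, who found the values $8\pi$ for the sphere and $12\pi$ for the projective plane; see also \cite{EIR,CE}. For the Klein bottle, the maximum of $\Lambda(b)$ over all $b$ equals $12\pi\eE(2\sqrt2/3)$. It is attained at $b=b_*$ by Lawson's bipolar surface \cite{N96,JNP,EGJ,CKM}. Girouard \cite{G} bounded $\Lambda(b)$ asymptotically at both ends of the moduli space. We do not know of a published exact value of $\Lambda(b)$ for any $b>b_*$.

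System \eqref{eq:N} appears in \cite{JNP,EGJ}, where its integrability is used on the single energy level corresponding to minimal surfaces. A fixed conformal class requires the other energy levels. For tori, rotationally symmetric critical metrics in a fixed conformal class were constructed by Morozov \cite{Mor}. The relation of the Neumann system to equivariant harmonic maps is due to Uhlenbeck \cite{U}, and its relation to Hill's equation is explained in \cite{Mos,V}.

Our proof has two parts. First, we reduce the problem for symmetric metrics to the Neumann system and classify the relevant orbits by separation of variables. Second, we show that maximal metrics are symmetric when $b$ is large. For minimal surfaces, symmetry follows from the uniqueness theorem of Montiel and Ros \cite{MR}, but our harmonic maps are not conformal. We prove instead that, without the symmetry, one coordinate of the harmonic map carries at least a third of the energy. Passing to the limit $b\to\infty$ rules this out.

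\begin{remark}{\rm
Theorem \ref{thm:1} does not determine $\Lambda(b)$ for all $b$. The constant $b_0$ comes from a compactness argument and is not explicit. For $b_*<b<b_0$ and arbitrary metrics, we obtain only $\Lambda(b)\ge M(b)>12\pi$. Some restriction on $b$ is needed for the symmetry: the test function $e^{2ix}$ gives $\bar\lambda\le4\pi b$ for symmetric metrics, whereas $\Lambda(b)\ge 8\pi$ by \cite{CE}.
}\end{remark}

\section{Proof of Theorem \ref{thm:1}}

Throughout, $\ell=b/2$. We view $\KB_b$ as the cylinder $(\R/2\pi\Z)\times[0,\ell]$ with opposite points of each boundary circle identified. Gradients, the Laplacian and integrals over $\KB_b$ refer to the flat metric. For a smooth density $\rho\ge0$, $\rho\not\equiv 0$, the eigenvalue $\lambda_1$ is the infimum of $\int|\nabla u|^2/\int\rho u^2$ over functions with $\int\rho u=0$.

\subsection{Reduction of the symmetric problem to the Neumann system}\label{sec:red}

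The function $f(y)e^{ikx}$ descends to $\KB_b$ when $f$ is $b$-periodic and has the parity of $k$. Accordingly, for a probability measure $\mu$ on $[0,\ell]$ we put
$$
\sigma_0=\sup_{f\in H^1}\frac{\Var_\mu f}{\int f'^2\dd y},\quad
\sigma_1=\sup_{f\in H^1_0}\frac{\int f^2\dd\mu}{\int (f'^2+f^2)\dd y},\quad
\sigma_2=\sup_{f\in H^1}\frac{\int f^2\dd\mu}{\int (f'^2+4f^2)\dd y},
$$
and $\sigma(\mu)=\max_k\sigma_k(\mu)>0$.

Let $\rho$ be invariant under a rotation of order at least three, and let $\mu$ be the projection of its normalised area measure to $[0,\ell]$. The functions $f(y)e^{ix}$ and $f(y)e^{2ix}$ then have zero mean, so that
\begin{equation}\label{eq:sigma}
\bar\lambda(\rho)\le 2\pi/\sigma(\mu).
\end{equation}
If $\rho$ depends only on $y$, Fourier expansion in $x$ shows that \eqref{eq:sigma} is an equality. Indeed, the modes $k\ge3$ have larger Rayleigh quotients than the mode $1$ or $2$ of the same parity.

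We call a $b$-periodic solution of \eqref{eq:N} \emph{admissible} if it has the following properties:
\begin{itemize}
\item $\varphi_0$ and $\varphi_2$ are even, and $\varphi_1$ is odd;
\item $\rho>0$, and the metric $\rho$ on $\KB_b$ has $\lambda_1=1$;
\item unless the component in question vanishes identically, $\varphi_0$ has exactly one zero in $[0,\ell]$, $\varphi_1$ has no zeros in $(0,\ell)$, and $\varphi_2$ has no zeros.
\end{itemize}
The next lemma is a one-dimensional version of the standard characterisation of extremal metrics \cite{N96,EI}.

\begin{lemma}\label{lem:exist}
The function $\sigma$ attains its minimum. Every minimiser is proportional to $\rho\dd y$, where $\rho$ comes from an admissible solution. The area of this metric is $2\pi/\min\sigma$.
\end{lemma}

\begin{proof}
The embedding $H^1\subset C^0$ is compact, so each $\sigma_k$ is weakly continuous and a minimiser $\mu$ exists. Call $k$ \emph{active} if $\sigma_k(\mu)=\sigma(\mu)$. For an active $k$, choose an extremal function $f_k$ with $\int f_k^2\dd\mu=1$, requiring also $\int f_0\dd\mu=0$ if $k=0$. Extend $f_k$ to $\R/b\Z$ with the parity of $k$. Let $m$ be the sum of $\mu/\sigma$ and its reflection. Then, in the sense of distributions,
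\begin{equation}\label{eq:meas}
f_k''=k^2f_k-f_k\,m .
\end{equation}
The Wronskian of two solutions of \eqref{eq:meas} of the same parity is both constant and odd, so it vanishes. Hence $\sigma_k$ is a simple eigenvalue of the corresponding compact operator.

For any probability measure $\mu_1$, the derivative of $\sigma_k((1-t)\mu+t\mu_1)$ at $t=0$ therefore exists and equals $\sigma\,(\int f_k^2\dd\mu_1-1)$. By minimality, it is nonnegative for at least one active $k$. Thus the convex set of vectors $(\int f_k^2\dd\mu_1)_k$ misses the open orthant in which all coordinates are less than $1$. Separating these two sets, we obtain $c_k\ge0$ with $\sum c_k=1$ such that $s=\sum c_kf_k^2\ge1$ everywhere. Since $\int s\dd\mu=1$, we have $s=1$ on the support of $m$.

Put $\varphi_k=\sqrt{c_k}f_k$ for active $k$, and $\varphi_k=0$ otherwise. By \eqref{eq:meas},
$$
s''=2\sum_k(\varphi_k'^2+k^2\varphi_k^2)-2s\,m .
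$$
So $s$ is convex on each arc complementary to the support of $m$. As it equals $1$ at the endpoints, $s\equiv1$. Consequently $m=\rho\dd y$ with $\rho$ as in \eqref{eq:N}, and by bootstrapping $\varphi$ is a smooth solution of \eqref{eq:N}. A zero of $\rho$ would force $\varphi\equiv(\pm1,0,0)$ and $m=0$, so $\rho>0$. The area equals $2\pi/\sigma$, and equality in \eqref{eq:sigma} gives $\lambda_1=1$. The assertions about zeros follow from Sturm's oscillation theorem.
\end{proof}

After changing signs of the components, every solution with the above parities has initial data \eqref{eq:init} with $0\le\alpha\le4$ and $\beta\ge1$. Its conserved energy is
\begin{equation}\label{eq:energy}
H=|\varphi'|^2-\varphi_1^2-4\varphi_2^2=\alpha+\beta-5 .
\end{equation}

\subsection{Uhlenbeck integrals and separation of variables}\label{sec:sep}

We recall the classical integration of \eqref{eq:N}, see \cite{Mos}, in the form needed here. Consider the monic quadratic polynomial in $z$
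$$
U(y,z)=P(z)\sum_k\frac{\varphi_k(y)^2}{z-k^2}=(z-\nu(y))(z-\gamma(y)).
$$
Its values at $z=0,1,4$ are
\begin{equation}\label{eq:values}
\nu\gamma=4\varphi_0^2,\qquad (1-\nu)(1-\gamma)=-3\varphi_1^2,\qquad (4-\nu)(4-\gamma)=12\varphi_2^2,
\end{equation}
so that $0\le\nu\le1\le\gamma\le4$. From \eqref{eq:N} and $|\varphi|=1$ we get
\begin{equation}\label{eq:third}
U'''=4(z-\rho)U'-2\rho'U .
\end{equation}
It follows that $D=U'^2-2UU''+4(z-\rho)U^2$ does not depend on $y$. Explicitly,
$$
\frac{D}{4P^2}=\Bigl(\sum\frac{\varphi_k\varphi_k'}{z-k^2}\Bigr)^2+
\Bigl(\sum\frac{\varphi_k^2}{z-k^2}\Bigr)\Bigl(1-\sum\frac{\varphi_k'^2}{z-k^2}\Bigr),
$$
which is the generating function of the Uhlenbeck integrals. Evaluating it on \eqref{eq:init}, where $U(0,z)=(z-1)(z-\alpha)$, we obtain
\begin{equation}\label{eq:D}
U'^2-2UU''+4(z-\rho)U^2=4P(z)R(z).
\end{equation}
Comparison of the coefficients of $z^4$ gives
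\begin{equation}\label{eq:trace}
\rho=5+\alpha+\beta-2\nu-2\gamma .
\end{equation}
Substituting $z=\gamma(y)$ into \eqref{eq:D}, and using that $P<0$ on $(1,4)$, we also see that
\begin{equation}\label{eq:between}
R(\gamma)\le0\quad\text{whenever } 1<\gamma<4 .
\end{equation}

\begin{lemma}\label{lem:sep}
Let $\alpha,\beta\in(1,4)$. Then $\gamma$ stays between $\alpha$ and $\beta$. In the time $\tau$ defined by $\mathrm{d}y=(\gamma-\nu)\dd\tau$, we have
\begin{equation}\label{eq:sep}
\nu_\tau^2=4P(\nu)R(\nu),\qquad \gamma_\tau^2=4P(\gamma)R(\gamma).
\end{equation}
The function $\nu$ starts at $1$ and oscillates between $0$ and $1$. If $\alpha\ne\beta$, then $\gamma$ starts at $\alpha$ and oscillates between $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
The first claim follows from $\gamma(0)=\alpha$, \eqref{eq:between} and continuity. Hence $\nu<\gamma$, and both roots are real-analytic. Substituting them into \eqref{eq:D} gives \eqref{eq:sep}. As the turning points are simple roots of $PR$, it remains to exclude constant solutions. If $\nu\equiv1$, then $\varphi_1\equiv0$, contrary to $\beta>1$. If $\gamma\equiv\alpha$, then $(z-\alpha)^2$ divides the left-hand side of \eqref{eq:D}, and so $\alpha=\beta$.
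\end{proof}

\begin{corollary}\label{cor:period}
Let $1<\alpha<\beta<4$. One full oscillation of $\nu$ takes the same time as half an oscillation of $\gamma$ if and only if $I_0=0$. In this case the corresponding $y$-interval $[0,\ell]$ satisfies
$$
2\ell=I_1,\qquad 2\pi\int_0^\ell\rho\dd y=\pi\bigl((5+\alpha+\beta)I_1-2I_2\bigr).
$$
\end{corollary}

\begin{proof}
By \eqref{eq:sep}, the two $\tau$-times are $\int_0^1\mathrm{d}z/w$ and $\frac12\int_\alpha^\beta\mathrm{d}z/w$. When they agree, $\int(\gamma^j-\nu^j)\dd\tau=I_j/2$. Now use $\mathrm{d}y=(\gamma-\nu)\dd\tau$ and \eqref{eq:trace}.
\end{proof}

\begin{remark}\label{rem:lawson}{\rm
If $\alpha=\beta\in(1,4)$, then $\gamma$ is constant, $\nu'^2=4P(\nu)$ and $\rho=5-2\nu$. We denote this function by $\rho_*$. It does not depend on $\alpha$, and one oscillation of $\nu$ takes the $y$-time $\int_0^1P^{-1/2}\dd z=\eK(\frac12)=b_*/2$.
}\end{remark}

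\subsection{The period equations and the metrics $\rho_b$}\label{sec:period}

Apply Cauchy's theorem to $z^j\dd z/w$, $j=0,1$, in the upper half-plane. The boundary values of $w$ are real on $(0,1)$, $(\alpha,\beta)$ and $(4,\infty)$, with signs $+,-,+$, and are imaginary elsewhere. Taking real parts, we find
\begin{equation}\label{eq:I2}
I_j=\int_4^\infty\frac{z^j\dd z}{w}-\int_0^1\frac{z^j\dd z}{w},\qquad j=0,1 .
\end{equation}
This formula extends $I_0$ and $I_1$ to smooth symmetric functions on the square $(1,4)^2$. Differentiating it, we get
$$
\partial_\alpha I_0=\frac12\int_4^\infty\frac{\mathrm{d}z}{(z-\alpha)w}+\frac12\int_0^1\frac{\mathrm{d}z}{(\alpha-z)w}>0,
\qquad
\partial_\alpha I_1=\alpha\,\partial_\alpha I_0+\tfrac12I_0,
$$
and likewise for $\beta$. For fixed $\alpha$, we have $I_0\to-\infty$ as $\beta\to1$ and $I_0\to+\infty$ as $\beta\to4$. Hence $\{I_0=0\}$ is the graph of a smooth decreasing involution $\beta(\alpha)$ of $(1,4)$. Let $\gamma_*$ be its fixed point. On the part of the graph with $\alpha<\gamma_*$, that is, with $\alpha<\beta$,
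$$
\frac{\mathrm{d}I_1}{\mathrm{d}\alpha}=(\alpha-\beta)\,\partial_\alpha I_0<0 .
$$
At $\alpha=\gamma_*$ we have
$$
I_1=I_1-\gamma_*I_0=\int_4^\infty\frac{\mathrm{d}z}{\sqrt P}+\int_0^1\frac{\mathrm{d}z}{\sqrt P}=b_*,
$$
the two integrals being equal by Cauchy's theorem. If $\alpha\to1$, then $\beta\to4$ and $I_1=I_1-I_0\ge3\int_4^\infty\mathrm{d}z/w\to\infty$. This proves that the period equations have exactly one solution for each $b>b_*$, and that it depends smoothly on $b$.

Take this solution. By Corollary \ref{cor:period}, at $y=\ell$ we have $\nu=1$, $\gamma=\beta$ and $\nu'=\gamma'=0$. By \eqref{eq:values}, this gives $\varphi_1=\varphi_0'=\varphi_2'=0$ at $y=\ell$, just as at $y=0$. Uniqueness for \eqref{eq:N} shows that $\varphi_k$ has the parity of $k$ about both points, and is therefore $b$-periodic. Again by \eqref{eq:values}, $\varphi_0$ has one zero in $[0,\ell]$, $\varphi_1$ vanishes only at the endpoints, and $\varphi_2$ does not vanish. In particular, $\rho_b>0$. By Sturm's theorem, $1$ is the least positive eigenvalue in each of the modes $k=0,1,2$. Hence $\lambda_1=1$, and the first eigenspace is spanned by the five real components of $(\varphi_0,\varphi_1e^{ix},\varphi_2e^{2ix})$. The area is $M(b)$ by Corollary \ref{cor:period}. The first item of Theorem \ref{thm:1} is proved.

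Next, the area $A=2\pi\int_0^\ell(|\varphi'|^2+\varphi_1^2+4\varphi_2^2)\dd y$ is the action of the Neumann system. Consider a smooth family of solutions with $\varphi_1=\varphi_0'=\varphi_2'=0$ at $0$ and at $\ell$. The variation of each endpoint is orthogonal to $\varphi'$, so the first variation formula gives
\begin{equation}\label{eq:dA}
\mathrm{d}A/\mathrm{d}b=-\pi H,\qquad\text{and in particular}\qquad M'(b)=-\pi(\alpha+\beta-5).
\end{equation}

\begin{lemma}\label{lem:mono}
The function $M$ is strictly decreasing and tends to $12\pi$ as $b\to\infty$.
\end{lemma}

\begin{proof}
For monotonicity, it suffices to show that $I_0(\alpha,5-\alpha)<0$, since then $\beta(\alpha)>5-\alpha$. For $\beta=5-\alpha$ we have $R(z)=R(5-z)$. The substitution $z\mapsto5-z$ in the first integral of \eqref{eq:I2} gives
$$
I_0(\alpha,5-\alpha)=\int_{-\infty}^1\frac{q(z)\,r(z)}{\frac52-z}\dd z,
$$
where
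$$
q(z)=\frac{1}{\sqrt{P(5-z)}}-\frac{\mathbf 1_{(0,1)}(z)}{\sqrt{|P(z)|}},\qquad r(z)=\frac{\frac52-z}{\sqrt{R(z)}} .
$$
Here $q>0$ for $z<0$, and $q<0$ on $(0,1)$ because $P(5-z)/P(z)=(5-z)/z$. The function $r$ is positive and nondecreasing. Hence $I_0(\alpha,5-\alpha)\le r(0)\,I_0(\frac52,\frac52)$. Letting $\alpha,\beta\to\frac52$ in \eqref{eq:I} and using $\eK(\frac12)>\frac\pi2(1+\frac1{16})$, we obtain
$$
I_0(\tfrac52,\tfrac52)=\pi\sqrt{\tfrac{8}{45}}-2\int_0^1\frac{\mathrm{d}z}{(\frac52-z)\sqrt P}
<\pi\Bigl(\sqrt{\tfrac{8}{45}}-\tfrac{17}{40}\Bigr)<0 .
$$

As $b\to\infty$, the solution $\varphi$ converges locally to the one with $\alpha=1$, $\beta=4$, namely
$$
\varphi=\Bigl(\frac{1-3\tanh^2y}{2},\ \frac{\sqrt3\tanh y}{\cosh y},\ \frac{\sqrt3}{2\cosh^2y}\Bigr),\qquad \rho=\frac{6}{\cosh^2y}.
$$
Fatou's lemma gives $\lim M\ge12\pi$. On the other hand, $M\le\Lambda$, and Girouard \cite{G} proved that
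\begin{equation}\label{eq:girouard}
\limsup_{b\to\infty}\Lambda(b)\le12\pi .
\end{equation}
So the limit is $12\pi$.
\end{proof}

\subsection{Classification of admissible solutions}\label{sec:class}

We use the oscillation theory of Hill's equation
\begin{equation}\label{eq:hill}
\psi''=(z-\rho)\psi,\qquad \rho(y+b)=\rho(y).
\end{equation}
A \emph{real Floquet solution} is a nonzero real solution such that $\psi(y+b)$ is a constant multiple of $\psi(y)$.

\begin{fact}[e.g., \cite{MW}]\label{fact:hill}
There are disjoint closed intervals $G_0=[z_0,\infty)$, $G_1,G_2,\dots$, listed from right to left and possibly reduced to points, such that \eqref{eq:hill} has a real Floquet solution exactly when $z$ belongs to one of them. For $z\in G_n$, such a solution has $n$ zeros per period. Periodic solutions occur only at endpoints of these intervals.
\end{fact}

Let $b>b_*$, and let $\varphi$ be an admissible solution with initial data \eqref{eq:init}.

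\medskip
\emph{No component vanishes identically.} The functions $\varphi_2,\varphi_1,\varphi_0$ are periodic solutions of \eqref{eq:hill} with $0$, $2$, $2$ zeros per period. Hence $z_0=4$, $G_2=[0,1]$ and $G_1\subset(1,4)$.

The solutions of \eqref{eq:third} are the quadratic forms in solutions of \eqref{eq:hill}. The left-hand side of \eqref{eq:D} is the discriminant of such a form: for $U=\psi_+\psi_-$ it is the square of the Wronskian. So, if $P(z)R(z)>0$, then $U=\psi_+\psi_-$ with independent real solutions $\psi_\pm$. The monodromy preserves this product and has determinant $1$, so it cannot interchange the factors. Thus $\psi_\pm$ are real Floquet solutions, and
$$
\{z\in(1,4)\mid R(z)<0\}\subset G_1 .
$$
For $0<y<\ell$ we have $1<\gamma<4$ by \eqref{eq:values}, and so $\gamma$ lies between $\alpha$ and $\beta$ by \eqref{eq:between}. Since $G_1$ is a compact subset of $(1,4)$, it follows that $\alpha,\beta\in(1,4)$, and Lemma \ref{lem:sep} applies.

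The zeros of $\varphi_1$ show that $\nu$ makes exactly one oscillation on $[0,\ell]$. The case $\alpha=\beta$ would give $b=b_*$ by Remark \ref{rem:lawson}, so $\alpha\neq\beta$. For $z$ strictly between $\alpha$ and $\beta$, each of $\psi_\pm$ has one zero per period, so $\gamma$ takes the value $z$ twice per period. As $\gamma$ is even, it makes exactly half an oscillation on $[0,\ell]$. Replacing $y$ by $\ell-y$ if necessary, we may assume $\alpha<\beta$. Corollary \ref{cor:period} now gives $I_0=0$ and $I_1=b$, that is, $\rho=\rho_b$.

\medskip
For the remaining cases, we note two consequences of $\lambda_1=1$. A nonzero odd periodic solution $\psi$ of \eqref{eq:hill} can exist only for $z\le1$, as the test function $\psi e^{ix}$ shows. An even periodic solution that changes sign can exist only for $z\le0$. Otherwise, together with the positive periodic solution at $z_0$, it would span a plane on which $\int(f'^2-\rho f^2)\dd y$ is negative definite, and this plane contains a function of zero mean.

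\medskip
\emph{The case $\varphi_0\equiv\varphi_1\equiv0$.} Here $\rho=4$, and the solution $\cos(2\pi y/b)$ forces $b\le\pi<b_*$. This is the only way for two components to vanish identically, because $\varphi_0$ and $\varphi_1$ have zeros.

\medskip
\emph{Only $\varphi_0$ vanishes identically.} Write $\varphi=(0,\sin\theta,\cos\theta)$ with $|\theta|<\pi/2$. Then $\theta''=-3\sin\theta\cos\theta$ and $\rho=\beta+3\cos2\theta$. Hence $\theta'$ is an even periodic solution of \eqref{eq:hill} with $z=\beta>0$, and it changes sign. This is impossible.

\medskip
\emph{Only $\varphi_1$ vanishes identically.} Write $\varphi=(\sin\theta,0,\cos\theta)$ with $|\theta|<\pi/2$. Then $\theta'^2=\alpha-4\sin^2\theta$ and $\rho=\alpha+4\cos2\theta$. Now $\theta'$ is an odd periodic solution of \eqref{eq:hill} with $z=\alpha$, so $\alpha\le1$. Since $\theta$ makes half an oscillation on $[0,\ell]$, we get $b=2\eK(\sqrt\alpha/2)\le b_*$, a contradiction.

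\medskip
\emph{Only $\varphi_2$ vanishes identically.} Write $\varphi=(\cos\theta,\sin\theta,0)$. Then $\theta'^2=H_1+\sin^2\theta$, where $H_1>0$ is the energy \eqref{eq:energy}, and
\begin{equation}\label{eq:H1}
\ell=\int_0^\pi\frac{\mathrm{d}\theta}{\sqrt{H_1+\sin^2\theta}} .
\end{equation}
This determines the solution for every $b$. Let $M_1(b)$ be its area. We claim that $M_1(b)<M(b)$ for $b>b_*$.

At $b=b_*$ we have $H_1=3$, and $\rho=5-2\cos^2\theta$ coincides with $\rho_*$. Therefore $M_1(b_*)=\lim_{b\to b_*}M(b)$. For the solution defining $\rho_b$, write $\nu=\cos^2\vartheta$, where $\vartheta$ increases from $0$ to $\pi$ on $[0,\ell]$. By \eqref{eq:sep} and $\gamma\le\beta<4$,
$$
\vartheta'^2=\frac{(4-\nu)(\alpha-\nu)(\beta-\nu)}{(\gamma-\nu)^2}>\alpha-\nu=\alpha-1+\sin^2\vartheta .
$$
Comparing with \eqref{eq:H1}, we obtain $H_1>\alpha-1>\alpha+\beta-5$. By \eqref{eq:dA}, $M_1'<M'$ on $(b_*,\infty)$, which proves the claim.

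\begin{corollary}\label{cor:sym}
The third item of Theorem \ref{thm:1} holds, and it remains true for smooth densities $\rho\ge0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:exist} and the classification, $2\pi/\min\sigma=M(b)$, and the only minimisers come from $\rho_b(y)$ and $\rho_b(\ell-y)$. So \eqref{eq:sigma} gives $\bar\lambda\le M(b)$.

In the case of equality we may assume, after scaling and reflection, that the average of $\rho$ over $x$ is $\rho_b$ and that $\lambda_1(\rho)=1$. The function $\varphi_2e^{2ix}$ then has zero mean and Rayleigh quotient $1$ with respect to $\rho$, so it is an eigenfunction for both $\rho$ and $\rho_b$. As it has no zeros, $\rho=\rho_b$.
\end{proof}

\subsection{The symmetry of maximal metrics for large $b$}\label{sec:limit}

We now drop the symmetry assumption. We need the following known results.

\begin{fact}\label{fact:exist}
If $\Lambda(b)>8\pi$, there is a smooth harmonic map $\Phi:\KB_b\to S^4$ such that the density $\rho=|\nabla\Phi|^2$ has $\lambda_1=1$ and area $\Lambda(b)$. Up to scaling, every maximal metric of the conformal class is of this form.
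\end{fact}

Existence is proved in \cite{P}; see also \cite{KNPP}. For the second statement, see \cite{EI}. The dimension of the sphere comes from the multiplicity bound in \cite{CdV,N87}, and we use only that it is independent of $b$.

For such a map, write $A=\int\rho$. We have $-\Delta\Phi=\rho\Phi$, and the condition $\lambda_1=1$ gives
\begin{equation}\label{eq:poincare}
Q(u):=\int\bigl(|\nabla u|^2-\rho|u|^2\bigr)\ \ge\ -\frac1A\Bigl|\int\rho u\Bigr|^2
\end{equation}
for all scalar or vector-valued functions $u$. On vector fields along $\Phi$, the form $Q$ is the second variation of the energy. This link between the two variational problems was exploited by Karpukhin \cite{K}. We apply it to a modification of the Jacobi field $\Phi_x$.

\begin{lemma}\label{lem:third}
If $\rho_x\not\equiv0$, then there is a unit vector $v\in\R^5$ such that $h=\langle v,\Phi\rangle$ satisfies $\int\rho h^2\ge A/3$.
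\end{lemma}

\begin{proof}
The vector field $\partial_x$ is well defined on $\KB_b$, and $\int\rho_x=0$. Let $g$ solve $-\Delta g=\rho_x$, and put
$$
G=\int|\nabla g|^2=\int g\rho_x>0,\qquad
a=\int\rho_x\Phi=\int\nabla g\cdot\nabla\Phi=\int\rho g\Phi\ \in\R^5 .
$$
Differentiating the equation for $\Phi$ gives $(-\Delta-\rho)\Phi_x=\rho_x\Phi$. Since $|\Phi|=1$, we obtain
$$
Q(\Phi_x)=0,\qquad Q(\Phi_x,g\Phi)=G,\qquad Q(g\Phi)=G .
$$
For $u=2\Phi_x-g\Phi$, this yields $Q(u)=-3G$ and $\int\rho u=-3a$. By \eqref{eq:poincare}, $|a|^2\ge AG/3$. For $v=a/|a|$, the Cauchy--Schwarz inequality gives
$$
|a|^2=\Bigl(\int\nabla g\cdot\nabla h\Bigr)^2\le G\int|\nabla h|^2=G\int\rho h^2 . \qedhere
$$
\end{proof}

On the projective plane, the opposite inequality holds.

\begin{lemma}\label{lem:rp2}
Let $\Phi:\R P^2\to S^4$ be a nonconstant harmonic map with energy density $\rho=|\nabla\Phi|^2$. Then $\int\rho\,\langle v,\Phi\rangle^2<\frac13\int\rho$ for every unit vector $v$.
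\end{lemma}

\begin{proof}
The Hopf differential of the lift to $S^2$ vanishes, so $\Phi$ is a branched minimal immersion. Put $h=\langle v,\Phi\rangle$. Away from the branch points, let $v^\top$ be the projection of $v$ to the tangent plane of the surface. Then
$$
\int\rho h^2=\int|\nabla h|^2=\frac12\int\rho\,|v^\top|^2\le\frac12\int\rho\,(1-h^2),
$$
which is the non-strict inequality.

If equality holds, then $v=h\Phi+v^\top$. Differentiating this relation, we see that $v^\top$ lies in the kernel of the second fundamental form. The function $h$ is nonzero and has zero mean, so $v^\top\ne0$ on some open set. There the second fundamental form, being trace-free, vanishes. By analyticity, the image of $\Phi$ lies in a great $2$-sphere. The lift of $\Phi$ is then a holomorphic or antiholomorphic map $S^2\to S^2$ which is invariant under the antiholomorphic antipodal map. It must be constant, a contradiction.
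\end{proof}

Suppose that the last item of Theorem \ref{thm:1} is false. By Lemma \ref{lem:mono}, Corollary \ref{cor:sym} and Fact \ref{fact:exist}, there are $b_n\to\infty$ and harmonic maps $\Phi_n:\KB_{b_n}\to S^4$ as above whose densities $\rho_n$ depend on $x$. Their areas satisfy $A_n>12\pi$, and $A_n\to12\pi$ by \eqref{eq:girouard}. We show that a subsequence converges, without loss of energy, to a map of the projective plane. The cut-off arguments used for this are of the type found in \cite{G}.

Let $\mu_n$ be the probability measure with density $\rho_n/A_n$. Inequality \eqref{eq:poincare} gives
\begin{equation}\label{eq:var}
12\pi\Var_{\mu_n}u\le\int|\nabla u|^2 .
\end{equation}
Let $y_n\in[0,\ell_n]$ be a median of the coordinate $y$ with respect to $\mu_n$. Each of the functions $u=\min\bigl(1,(\pm(y-y_n))_+/L\bigr)$ has energy at most $2\pi/L$ and variance at least $\frac12\mu_n\{u=1\}$. Therefore
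\begin{equation}\label{eq:tight}
\mu_n\{|y-y_n|\ge L\}\le1/L\qquad\text{for all } L>0 .
\end{equation}

Next, let $\chi$ be a Lipschitz function with $0\le\chi\le1$, compactly supported in a domain that embeds conformally into $S^2$. By Hersch's lemma \cite{H}, the embedding $F$ can be chosen so that $\int\chi F\dd\mu_n=0$. Applying \eqref{eq:var} to the three components of $\chi F$, we get
\begin{equation}\label{eq:planar}
12\pi\int\chi^2\dd\mu_n\le8\pi+\int|\nabla\chi|^2 .
\end{equation}
If $10<y_n<\ell_n-10$, take $\chi(y)$ equal to $1$ for $|y-y_n|\le5$, equal to $0$ for $|y-y_n|\ge10$, and linear in between. Then \eqref{eq:tight} and \eqref{eq:planar} give $48\pi/5\le44\pi/5$, which is absurd. Hence, after the reflection $y\mapsto\ell_n-y$ if necessary, we have $y_n\le10$.

The M\"obius bands $\{y<\ell_n\}$ exhaust the infinite flat M\"obius band, which is conformal to $\R P^2$ with one point removed. By \eqref{eq:tight}, a subsequence of $\mu_n$ converges weakly to a probability measure $\mu$ on this band.

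We claim that $\mu$ has no atoms. Let a point have mass $s>0$. Since a point has zero capacity, there are cut-off functions $\chi$, equal to $1$ near this point, with arbitrarily small support and energy. Applying \eqref{eq:var} to them gives $s(1-s)=0$. Thus $s=1$, and then \eqref{eq:planar} gives $12\pi\le8\pi$. This proves the claim.

Consequently, every point has a neighbourhood in which the energy of $\Phi_n$ is as small as we wish for large $n$. We now use two theorems of Sacks and Uhlenbeck \cite{SU}: harmonic maps of a disc with small energy satisfy uniform interior bounds on all derivatives, and an isolated singularity of a harmonic map with finite energy is removable. By the first, a subsequence of $\Phi_n$ converges smoothly on compact sets. By the second, the limit extends to a harmonic map $\Phi:\R P^2\to S^4$. Its energy is $12\pi$ by \eqref{eq:tight}.

Let $v_n$ be the unit vectors given by Lemma \ref{lem:third}. We may assume that $v_n\to v$. Using \eqref{eq:tight} once more, we obtain
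$$
\int_{\R P^2}|\nabla\Phi|^2\langle v,\Phi\rangle^2=\lim_{n\to\infty}\int\rho_n\langle v_n,\Phi_n\rangle^2\ge4\pi,
$$
which contradicts Lemma \ref{lem:rp2}. This proves the last item of Theorem \ref{thm:1}.

\medskip
It remains to compute the asymptotics in the second item. Write $\alpha=1+\varepsilon$ and $\beta=4-\eta$, so that $\varepsilon,\eta\to0$ as $b\to\infty$. For $j=0$, the two integrals in \eqref{eq:I2} are asymptotic to $\frac16\log\frac1\eta$ and $\frac13\log\frac1\varepsilon$. The equation $I_0=0$ therefore implies $\eta=\varepsilon^{2+o(1)}$. Then
\begin{align*}
b=I_1-4I_0&=\int_4^\infty\frac{(z-4)\dd z}{w}+\int_0^1\frac{(4-z)\dd z}{w}\\
&=\int_4^\infty\frac{\mathrm{d}z}{\sqrt z\,(z-1)}+o(1)+(1+O(\eta))\int_0^1\frac{\mathrm{d}z}{\sqrt{z(1-z)(\alpha-z)}}\\
&=\log3+\log\frac{16}{\varepsilon}+o(1).
\end{align*}
Hence $\alpha+\beta-5=\varepsilon-\eta=48e^{-b}(1+o(1))$. Integrating \eqref{eq:dA} from $b$ to $\infty$ and using Lemma \ref{lem:mono}, we arrive at $M(b)=12\pi+48\pi e^{-b}(1+o(1))$. This completes the proof of Theorem \ref{thm:1}.

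\end{document}
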